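# Disconnected multigraded Hilbert schemes in three variables, and a conjecture of Craw, Maclagan and Thomas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the least number of variables for which a multigraded Hilbert scheme can be disconnected is three. In three variables the number of isolated points is unbounded, even for positive ℤ-gradings. We also prove the conjecture of Craw, Maclagan and Thomas that the $G$-Hilbert scheme of a finite abelian group $G\subset GL_n$ can be disconnected. This happens for every $n\ge5$ and never for $n\le3$.

## 1. Introduction

Let $k$ be an algebraically closed field, and let $S=k[x_1,\dots,x_n]$ be graded by an abelian group $A$. For $h:A\to\mathbb N$, the multigraded Hilbert scheme $H^h_S$ of Haiman and Sturmfels [HS] parametrises the homogeneous ideals $I$ with $\dim (S/I)_a=h(a)$ for all $a$. It is called *toric* if $h$ is $1$ on the degrees of monomials and $0$ elsewhere.

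A finite diagonal group $G\subset GL_n(k)$ grades $S$ by its character group. The resulting toric Hilbert scheme is $G\text{-Hilb}(\mathbb A^n)$. By this we mean the whole moduli scheme of $G$-clusters, not only the component containing the free orbits. Whenever a group $G$ appears, we assume that $\operatorname{char}k$ does not divide $|G|$.

### Previous results

For $n=2$, every nonempty $H^h_S$ is smooth and irreducible, by Maclagan and Smith [MS]. For $n=3$ it can be reducible [HS, Example 1.4]. Santos [Sa] found the first disconnected examples, the smallest being a toric Hilbert scheme in 26 variables. The best bound I know of is five variables, due to Cid-Ruiz [CR] in 2026. This left $n=3$ and $n=4$ open.

The scheme $G\text{-Hilb}(\mathbb A^n)$ is connected for $n\le2$, and for $G\subset SL_3(\mathbb C)$ by Bridgeland, King and Reid [BKR]. Craw, Maclagan and Thomas showed that it can be reducible for abelian $G\subset GL_3$. They conjectured that it is disconnected for some finite abelian $G\subset GL_n$ [CMT, Conjecture 5.11].

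### New results

**Theorem A.** Let $S=k[x,y,z]$.

1. For the ℤ-grading with weights $(3,4,5)$, there is a Hilbert function $h$ with $\sum_a h(a)=24$ such that $H^h_S$ is disconnected.
2. Let $\ell\ge1$ and $N\ge8\ell+4$. For the weights $(N-1,N,N+1)$, there is a finitely supported $h$ such that $H^h_S$ has at least $2^\ell$ isolated reduced points.

By [MS], three variables is optimal.

**Theorem B.** The conjecture of Craw, Maclagan and Thomas is true. More precisely:

1. For the cyclic group $G=\frac1{20}(1,5,9,13,17)\subset GL_5$, the scheme $G\text{-Hilb}(\mathbb A^5)$ has an isolated reduced point and is disconnected.
2. There is a group $G\cong(\mathbb Z/5)^2$ in $SL_7$ for which $G\text{-Hilb}(\mathbb A^7)$ is disconnected.
3. There is a positive grading of a polynomial ring in six variables by $\mathbb Z\oplus\mathbb Z/5$ whose toric Hilbert scheme has an isolated reduced point and is disconnected.

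**Theorem C.** For every finite abelian $G\subset GL_3$, the scheme $G\text{-Hilb}(\mathbb A^3)$ is connected.

Adding a variable on which $G$ acts trivially multiplies $G$-Hilb by $\mathbb A^1$. So disconnected $G$-Hilbert schemes exist for all $n\ge5$. I do not settle the remaining case $n=4$ for $G$-Hilb.

### Method

Birkner [Bi] studies a non-coherent component of a toric Hilbert scheme from one monomial ideal on it. He deforms each generator towards the standard monomial of the same degree. He then reads off the component from the equations that S-pairs impose on the coefficients, using the local equations of Peeva and Stillman [PS].

We use local equations of this kind in §3.3. For the other examples we compute tangent spaces, designing monomial ideals whose S-pair equations force every coefficient to vanish. For Theorem C we show that, for $G$-clusters in three variables, some useful coefficient always remains free.

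We use two standard facts.

* The tangent space of $H^h_S$ at $I$ is $\operatorname{Hom}_S(I,S/I)_0$ [HS, Proposition 1.6]. If it vanishes, then $I$ is an isolated reduced point.
* An ideal and its initial ideal for a monomial order lie in the same connected component of $H^h_S$, by Gröbner degeneration [Ei, Theorem 15.17].

A monomial is *standard* for a monomial ideal $I$ if it does not lie in $I$.

## 2. Three variables: proof of Theorem A

### 2.1. The example of length 24

Give $x,y,z$ the degrees $3,4,5$, and let
$$I=(x^3,\ x^2y,\ xyz,\ y^2z,\ xy^4,\ y^5,\ x^2z^3,\ z^5).$$
Its 24 standard monomials are as follows.

| monomials | degrees |
|---|---|
| $z^j$, $0\le j\le4$ | 0, 5, 10, 15, 20 |
| $xz^j$, $0\le j\le4$ | 3, 8, 13, 18, 23 |
| $yz^j$, $0\le j\le4$ | 4, 9, 14, 19, 24 |
| $x^2,\ x^2z,\ x^2z^2$ | 6, 11, 16 |
| $y^2,\ y^3,\ y^4$ | 8, 12, 16 |
| $xy,\ xy^2,\ xy^3$ | 7, 11, 15 |

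Replace $yz^3,z^4,xz^4,yz^4$ by $xy^4,y^5,xy^5,y^6$, which have the same degrees. The result is the set of standard monomials of
$$I'=(x^3,\ x^2y,\ xyz,\ y^2z,\ yz^3,\ z^4,\ x^2z^3,\ xy^6,\ y^7).$$
So $I$ and $I'$ are distinct points of the same scheme $H^h_S$.

The generators of $I$ have degrees $9,10,12,13,19,20,21,25$. By the table, any $\varphi\in\operatorname{Hom}_S(I,S/I)_0$ sends them, in order, to
$$c_1yz,\quad c_2z^2,\quad c_3y^3,\quad c_4xz^2,\quad c_5yz^3,\quad c_6z^4,\quad 0,\quad 0$$
for some $c_i\in k$. Apply $\varphi$ to the following relations in turn.

| relation | consequence in $S/I$ | conclusion |
|---|---|---|
| $z^3\cdot x^3=x\cdot x^2z^3$ | $c_1yz^4=0$ | $c_1=0$ |
| $x\cdot x^2y=y\cdot x^3$ | $c_2xz^2=0$ | $c_2=0$ |
| $y\cdot xyz=x\cdot y^2z$ | $c_3y^4=c_4x^2z^2$ | $c_3=c_4=0$ |
| $z\cdot xy^4=y^3\cdot xyz$ | $c_5yz^4=0$ | $c_5=0$ |
| $x\cdot y^5=y\cdot xy^4$ | $c_6xz^4=0$ | $c_6=0$ |

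Thus $\varphi=0$, and $I$ is an isolated point. This proves (1).

### 2.2. Arbitrarily many isolated points

Put $M=4\ell$, so that $N\ge2M+4$. Give $x,y,z$ the degrees $N-1,N,N+1$, and let
$$J=(y^2z,\ x^My,\ x^{M+2}).$$

**Lemma 1.** Each degree contains at most two monomials outside $J$. The degrees of $x^My$ and $x^{M+2}$ contain none, and the degree of $y^2z$ contains only $xz^2$.

*Proof.* A monomial $x^ay^bz^c\notin J$ has $a\le M+1$, and either $c=0$ or $b\le1$.

* If $a\le M+1$ and $c=0$, the degree is congruent to $-a$ modulo $N$. So the degree determines $a$, and then $b$.
* If $a\le M+1$ and $b\le1$, the degree is congruent to $-(2a+b)$ modulo $N+1$, and $2a+b\le2M+3$. So the degree determines $a$ and $b$, and then $c$.

Each degree therefore contains at most one monomial of each of these two types.

The monomial $x^My$ is of both types and lies in $J$. In the degree of $x^{M+2}$ we would need $a\equiv M+2\pmod N$ or $2a+b\equiv2M+4\pmod{N+1}$, and both are impossible. In the degree $3N+1$ of $y^2z$, the monomial $xz^2$ is of the second type. The first type would require $a\equiv-1\pmod N$, which is impossible. ∎

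For $1\le i\le\ell$ define
$$r_i=x^{M-2i}z^{N+2i},\qquad p_i=r_i\,y/z,\qquad r_i'=x^{M-4i}y^{N+1+4i},\qquad p_i'=r_i'\,x/y,$$
and put $m_i=M(N-1)+N(N+1)+4i$. The monomials in the next table lie outside $J$. By Lemma 1 they are the only such monomials in their degrees.

| degree | $m_i-1$ | $m_i$ | $m_i+N-1$ | $m_i+N$ |
|---|---|---|---|---|
| monomials | $p_i,\ p_i'$ | $r_i,\ r_i'$ | $xr_i,\ xr_i'$ | $yr_i,\ yr_i'$ |

They satisfy
$$zp_i=yr_i,\qquad yp_i'=xr_i',\qquad yp_i\in J,\qquad zp_i'\in J.\tag{1}$$

Put $D=m_\ell+1$. For a subset $E\subset\{1,\dots,\ell\}$, define $\Gamma_E$ by starting with all monomials outside $J$ of degree at most $D$ and making these changes:

* for $i\in E$, delete $p_i',r_i'$ and add $xr_i,yr_i$;
* for $i\notin E$, delete $p_i,r_i$ and add $xr_i',yr_i'$.

**The set $\Gamma_E$ is closed under division.** A proper multiple of a deleted monomial has degree at least $m_1+N-2>D$. So only the added monomials need checking.

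Dividing an added monomial of index $i$ by a variable gives a monomial outside $J$ with degree in $[m_i-2,m_i+1]$. This degree is at most $D$. The only deleted monomials in this range are those of index $i$. If $i\in E$, they are divisible by $y^2$, while $xr_i$ and $yr_i$ are not. If $i\notin E$, they are divisible by $z$, while $xr_i'$ and $yr_i'$ are not. Hence the quotient lies in $\Gamma_E$.

So $\Gamma_E$ is the set of standard monomials of a monomial ideal $I_E\supset J$. These $2^\ell$ ideals are distinct and have the same finitely supported Hilbert function.

**The tangent space at $I_E$ vanishes.** Let $\varphi\in\operatorname{Hom}_S(I_E,S/I_E)_0$. By Lemma 1,
$$\varphi(x^My)=\varphi(x^{M+2})=0,\qquad \varphi(y^2z)=\lambda xz^2$$
for some $\lambda\in k$. The relation $x^M\cdot y^2z=yz\cdot x^My$ gives $\lambda x^{M+1}z^2=0$. The monomial $x^{M+1}z^2$ lies outside $J$ and has degree less than $m_1-1$, so it is standard. Hence $\lambda=0$ and $\varphi(J)=0$.

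If $i\in E$, write $\varphi(p_i')=\alpha p_i$ and $\varphi(r_i')=\beta r_i$. By (1),
$$0=\varphi(zp_i')=\alpha\,yr_i,\qquad \beta\,xr_i=\varphi(yp_i')=\alpha\,yp_i=0.$$
Since $xr_i$ and $yr_i$ are standard, $\alpha=\beta=0$.

If $i\notin E$, write $\varphi(p_i)=\alpha p_i'$ and $\varphi(r_i)=\beta r_i'$. By (1),
$$0=\varphi(yp_i)=\alpha\,xr_i',\qquad \beta\,yr_i'=\varphi(zp_i)=\alpha\,zp_i'=0.$$
Again $\alpha=\beta=0$.

So $\varphi$ vanishes on $J$ and on the deleted monomials. Any other monomial $m\in I_E$ lies outside $J$ and has degree greater than $D$. If no added monomial has that degree, then $\varphi(m)=0$ for degree reasons. Otherwise the table shows that $m$ is a multiple of a deleted monomial, and again $\varphi(m)=0$.

Thus $\varphi=0$, which completes the proof of Theorem A. ∎

## 3. Disconnected $G$-Hilbert schemes

### 3.1. Blocked generators

Let $I$ be a monomial point of a toric Hilbert scheme. Write $m\equiv m'$ when two monomials have the same degree. We will use the following constantly:

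> $(*)$ Two standard monomials of the same degree are equal.

For a minimal generator $g$ of $I$, let $s(g)$ be the standard monomial with $s(g)\equiv g$. The monomials $g$ and $s(g)$ are coprime, since dividing both by a common variable would contradict $(*)$.

Say that $g$ is **blocked** by a minimal generator $g'\ne g$ if
$$s(g)\cdot\operatorname{lcm}(g,g')/g$$
is standard. Say that $g$ is *unblocked* if there is no such $g'$.

The next lemma is a form of the theory of flips [MT, PS]. We include a proof.

**Lemma 2.**

1. If every minimal generator is blocked, then $I$ is an isolated reduced point.
2. Suppose $g$ is unblocked, and let $I_0$ be generated by the other minimal generators. Then $J_t=I_0+(g-t\,s(g))$ defines a morphism $\mathbb A^1\to H^h_S$ with $J_0=I$.

*Proof.* (1) A tangent vector has the form $\varphi(g)=c_g\,s(g)$. Let $g'$ block $g$, and put $m=\operatorname{lcm}(g,g')$. In $S/I$ we have
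$$c_g\,s(g)m/g=c_{g'}\,s(g')m/g'.$$
The two monomials differ, because $s(g)/g$ and $s(g')/g'$ are reduced fractions with different denominators. The first monomial is standard, so $c_g=0$.

(2) Put $s=s(g)$. Since $g\ne1$ is coprime to $s$, there is a monomial order with $g>s$. The S-polynomial of $g-ts$ with another generator $g'$ is $\pm\,t\,su$, where $u=\operatorname{lcm}(g,g')/g$ divides $g'$.

As $g$ is unblocked, $su\in I$. Also $g\nmid su$, for otherwise $g\mid u\mid g'$. Hence $su\in I_0$. By Buchberger's criterion, $S[t]/J_t$ is a free $k[t]$-module on the standard monomials of $I$. ∎

### 3.2. Proof of Theorem B(1)

Take variables $x_a$ of degree $a\in\mathbb Z/20$, for $a\in\{1,5,9,13,17\}$. Let
$$I=(x_ax_b:a\ne b)+(x_5^4)+(x_a^5:a\ne5).$$
Besides $1$, the standard monomials are the following.

| monomials | degrees mod 20 |
|---|---|
| $x_1,\dots,x_1^4$ | 1, 2, 3, 4 |
| $x_9,\dots,x_9^4$ | 9, 18, 7, 16 |
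| $x_{13},\dots,x_{13}^4$ | 13, 6, 19, 12 |
| $x_{17},\dots,x_{17}^4$ | 17, 14, 11, 8 |
| $x_5,\ x_5^2,\ x_5^3$ | 5, 10, 15 |

Every nonzero residue occurs exactly once, so $I$ is a point of $G\text{-Hilb}(\mathbb A^5)$. Every minimal generator is blocked:

* The degree of $x_ax_b$ is $2$ modulo $4$, so $s(x_ax_b)=x_c^2$ for some $c\notin\{a,b\}$. Since $x_c^3$ is standard, $x_ax_c$ blocks $x_ax_b$.
* For $a\ne5$ we have $s(x_a^5)=x_5$. Since $x_5^2$ is standard, $x_ax_5$ blocks $x_a^5$.
* We have $s(x_5^4)=1$. Since $x_1$ is standard, $x_1x_5$ blocks $x_5^4$.

By Lemma 2, $I$ is an isolated reduced point. The free orbits give other points, so the scheme is disconnected. ∎

### 3.3. Proof of Theorem B(2)

Let $A=(\mathbb Z/5)^2$. Take variables $x_t$ of degree $(1,t)$ for $t\in\mathbb Z/5$, and $y_\pm$ of degree $(0,\pm1)$. The seven degrees generate $A$ and sum to zero, so they define a subgroup $G\subset SL_7$.

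Let $\mathcal R=\bigoplus_a\mathcal R_a$ be the universal quotient algebra on $G\text{-Hilb}(\mathbb A^7)$. Each $\mathcal R_a$ is a line bundle. Let $Y$ be the closed subscheme on which all $x_sx_t$ with $s\ne t$ and all $x_ty_\pm$ vanish in $\mathcal R$.

The scheme $Y$ contains the monomial cluster with standard monomials $1$, $x_t^j$ and $y_+^j$, for $1\le j\le4$. It does not contain the orbit of $(1,\dots,1)$. It therefore suffices to show that $Y$ is open.

Let $U$ be the open set on which every $x_t^3$ is nonzero. At a point of $Y$, some monomial of degree $(3,3t)$ is nonzero, and it must be of the form $x_t^{3+5j}$. Hence $Y\subset U$.

On $U$, the sections $x_t,x_t^2,x_t^3$ generate their line bundles. So there are regular functions $c_{st}$, for $s\ne t$, and $d_t^\pm$ with
$$x_sx_t=c_{st}\,x_{(s+t)/2}^2,\qquad x_ty_\pm=d_t^\pm\,x_{t\pm1}.$$
These functions generate the ideal sheaf $\mathfrak a$ of $Y$ in $U$.

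For $s\ne t$, put $u=(s+t)/2$ and $v=(s+u)/2$. Then $u\ne s$ and $v\ne t$, so
$$c_{st}\,x_u^3=x_sx_tx_u=c_{su}\,x_tx_v^2\in\mathfrak a^2\mathcal R.$$
Similarly, with $w=t\pm\frac12$,
$$d_t^\pm\,x_{t\pm1}^2=y_\pm x_tx_{t\pm1}=c_{t,t\pm1}\,y_\pm x_w^2\in\mathfrak a^2\mathcal R.$$
Thus $\mathfrak a=\mathfrak a^2$. By Nakayama's lemma, $\mathfrak a$ is zero in a neighbourhood of $Y$. So $Y$ is open. ∎

### 3.4. Proof of Theorem B(3)

Give the variables of §3.2 the degrees $(1,a\bmod5)\in\mathbb Z\oplus\mathbb Z/5$, and add a variable $u$ of degree $(4,0)$. The degrees of monomials are $(0,0)$ and all $(j,t)$ with $j\ge1$.

Extend the ideal $I$ of §3.2 to this ring. Its standard monomials are the old ones multiplied by powers of $u$, and they represent each of these degrees exactly once. Now $s(x_a^5)=ux_5$ and $s(x_5^4)=u$, while $s(x_ax_b)$ is unchanged.

Every generator is blocked by the same generator as before. So the extended ideal is an isolated reduced point. The lattice ideal of the grading is another point. ∎

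## 4. Connectedness in dimension three

Let $G\subset GL_3$ be a finite diagonal group with character group $A$, and let $S=k[x,y,z]$. The main step is the following.

**Proposition 3.** Every monomial point $I$ of $G\text{-Hilb}(\mathbb A^3)$ has an unblocked minimal generator divisible by $z$.

### 4.1. A partition of the floor

Identify monomials with their exponent vectors. Let $\Gamma\subset\mathbb N^3$ be the set of standard monomials, and let $L=\ker(\mathbb Z^3\to A)$. Then $\Gamma$ is a set of representatives for $\mathbb Z^3/L$. Write $v=v^+-v^-$ for the decomposition of a vector into its positive and negative parts.

Let $F=\{f\in\Gamma:f_3=0\}$ be the *floor*, and call its elements *cells*. For $v\in L$ with $v_3\ge1$, put
$$P_v=\{f\in F: f+v-e_3\in\Gamma\},\qquad Q_v=\{f\in F:f\ge v^-\}.$$
Call $v$ a *piece* if $P_v\ne\emptyset$, and call $v^-$ its *corner*. The sets $P_v$ of the pieces partition $F$, since each $f-e_3$ has exactly one representative in $\Gamma$.

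The *left column* of $Q_v$ consists of its cells with $f_1=v_1^-$. Its *bottom row* consists of those with $f_2=v_2^-$. We record three facts.

**(a)** We have $P_v\subset Q_v$. If $f\in P_v$ and $v^-\le f'\le f$, then $f'\in P_v$. Both statements follow from the definition. In particular, for a piece $v$ we have $v^-\in P_v$ and $v^+-e_3\in\Gamma$. Also $v^+\notin\Gamma$, by $(*)$.

**(b)** If $g$ is a minimal generator divisible by $z$, then the exponent vector $v(g)$ of $g/s(g)$ is a piece with corner $s(g)$. Indeed, $s(g)\in F$ by coprimality, and $g/z$ is standard.

**(c)** Let $z^C$ be the power of $z$ that is a minimal generator, and put $\zeta=v(z^C)$. By (a), every piece has $v_3\le C$, and $\zeta$ is the only piece with $v_1,v_2\le0$. So every other piece has its corner on a coordinate axis.

Call a piece $v$ **full** if $P_v=Q_v$.

**Lemma 4.** There is a full piece.

*Proof.* Call $v$ *column-full* if $P_v$ contains the left column of $Q_v$. The piece containing the highest cell on the $y$-axis is column-full. Choose a column-full piece $v$ with $v_1^-$ maximal.

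Suppose $v$ is not full. Among the pieces $w\ne v$ for which $P_w$ meets $Q_v$, choose one with $w_2^-$ maximal. Then $w_1^->v_1^-$, since otherwise $P_w$ would meet the left column of $Q_v$ by (a). So $w$ is not column-full.

Let $f$ be the lowest cell of the left column of $Q_w$ that is not in $P_w$. By (a), $f-e_2$ has the largest second coordinate of any cell of $P_w$. Hence $f-e_2$ and $f$ both lie in $Q_v$.

Let $w'$ be the piece with $f\in P_{w'}$. Since $f-e_2\notin P_{w'}$, fact (a) gives
$$(w')_2^-=f_2>\max(v_2^-,w_2^-).$$
So $w'\ne v$, and this contradicts the choice of $w$. ∎

**Lemma 5.** Let $v$ be full, and suppose that $v^+$ is not an unblocked minimal generator. Then there is a minimal generator $g\ne v^+$ with
$$\max(g,v^+)-v\in\Gamma\qquad\text{and}\qquad g_3\ge v_3,$$
where the maximum is taken coordinatewise.

*Proof.* If $v^+$ is not a minimal generator, let $g$ be one that divides it. Otherwise $s(v^+)=v^-$, and we let $g$ block $v^+$. In both cases $m=\max(g,v^+)$ satisfies $m-v\in\Gamma$.

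The projection of $m-v$ to the floor lies in $Q_v=P_v$. Thus $(m_1,m_2,v_3-1)\in\Gamma$. Since $g\notin\Gamma$, we get $g_3\ge v_3$. ∎

### 4.2. Proof of Proposition 3

Suppose that every minimal generator divisible by $z$ is blocked. Then Lemma 5 applies to every full piece.

In particular $\zeta$ is not full, because no other minimal generator is divisible by $z^C$. A full piece cannot have corner $0$, since it would then be the only piece and so equal $\zeta$. By (c), every full piece therefore has the form $(p,-\sigma,r)$ or $(-\sigma,p,r)$ with $p,\sigma,r>0$.

**Claim.** If $v=(p,-\sigma,r)$ is full, with $p,\sigma>0$, then there is a full piece $v'=(-\tau,\beta,r')$ with $\tau,\beta>0$ and $r'\ge r$, such that $y^{\sigma+\beta}z^{r'-r}$ is standard.

We first derive a contradiction from the Claim. By Lemma 4, after exchanging $x$ and $y$ if necessary, there is such a piece $v$. The Claim gives $v'$. Apply the Claim to $v'$ with $x$ and $y$ exchanged. This gives a full piece with corner on the $y$-axis. It must be $v$, because the sets $Q$ of two such pieces intersect.

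Hence $r\ge r'$, and $x^{\tau+p}z^{r-r'}$ is standard. So $r=r'$, and both $x^{\tau+p}$ and $y^{\sigma+\beta}$ are standard. They have the same degree, because $v-v'\in L$. This contradicts $(*)$.

*Proof of the Claim.* Since $P_v$ contains every cell with second coordinate at least $\sigma$,
$$w_2^-\le\sigma\quad\text{for every piece }w.\tag{2}$$

Let $g=x^{p'}y^qz^{r'}$ be given by Lemma 5. Then $r'\ge r$, and $g$ is not divisible by $v^+=x^pz^r$, so $p'<p$. Therefore
$$T:=y^{\sigma+q}z^{r'-r}\quad\text{and}\quad x^py^qz^{r-1}\quad\text{are standard.}\tag{3}$$
The first assertion comes from Lemma 5. The second holds because $y^{\sigma+q}\in Q_v=P_v$.

*Step 1: $p'=0$.* Otherwise $s(g)=y^{\sigma'}$ by coprimality, and $\sigma'\le\sigma$ by (b) and (2). Then
$$T\equiv x^py^qz^{r'}=x^{p-p'}g\equiv x^{p-p'}y^{\sigma'}.$$
So $T/y^{\sigma'}\equiv x^{p-p'}$. These monomials are distinct, and both are standard by (3). This contradicts $(*)$.

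Thus $v':=v(g)$ has the form $(-\tau,\beta,r')$, with $\tau\ge0$ and $q=\max(\beta,0)$. Put $b=q-\beta$, so that the corner of $v'$ is $s(g)=x^\tau y^b$. By (2), $b\le\sigma$. Since $v-v'\in L$, we have $x^{p+\tau}\equiv T/y^b$. By $(*)$,
$$x^{p+\tau}\ \text{is not standard.}\tag{4}$$

*Step 2: $P_{v'}$ contains the bottom row of $Q_{v'}$.* Suppose $x^{\tau+i}y^b$ is standard but not in $P_{v'}$. Then $i<p$ by (4), and $x^iy^qz^{r'-1}$ is divisible by a minimal generator $g''=x^{p''}y^{q''}z^{r''}$.

We have $p''>0$ because $g/z$ is standard, and $r''\ge r$ by (3). So $s(g'')=y^{\sigma''}$, with $\sigma''\le\sigma$ by (b) and (2). Now
$$x^{\tau+p''}y^b\equiv x^{p''}y^qz^{r'}\equiv y^{\sigma''+q-q''}z^{r'-r''}.$$
The first monomial divides $x^{\tau+i}y^b$, and the last divides $T$. Both are therefore standard. They are distinct because $p''>0$, which contradicts $(*)$.

*Step 3: $P_{v'}$ contains the left column of $Q_{v'}$.* Suppose that $P_w$ meets this column for some piece $w\ne v'$. The set $P_w$ does not contain the corner of $v'$. So (a) and (2) give
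$$w=(p^*,-\sigma^*,r^*),\qquad b<\sigma^*\le\sigma,\qquad x^\tau y^{\sigma^*}\in P_w.$$
Hence $\tau+p^*\ge0$, and $x^{\tau+p^*}z^{r^*-1}$ is standard. Since $w-v'\in L$,
$$x^{\tau+p^*}z^{r^*}\equiv y^{\sigma^*+\beta}z^{r'},\qquad\text{where } 0<\sigma^*+\beta\le\sigma+q.\tag{5}$$

If $r^*\ge r'$, cancelling $z^{r'}$ in (5) leaves two distinct standard monomials of the same degree. This is impossible.

If $r^*<r'$, then $w\ne\zeta$, so $p^*>0$ by (c). By (4), $p^*<p$. Since $w^+=x^{p^*}z^{r^*}$ is not standard, (3) gives $r^*\ge r$. Cancelling $z^{r^*}$ in (5) leaves $x^{\tau+p^*}$ and a divisor of $T$. These are again distinct standard monomials of the same degree, which is impossible.

*Step 4: $v'$ is full.* Suppose $P_w$ meets $Q_{v'}$ for some piece $w\ne v'$. By Steps 2 and 3 and fact (a), we have $w_1^->\tau$ and $w_2^->b$. So $w=\zeta$ by (c), and
$$Q_\zeta\subset Q_{v'}\subset P_{v'}\cup P_\zeta.$$
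The set $P_{v'}$ cannot meet $Q_\zeta$, since by (a) it would then contain $\zeta^-$. So $\zeta$ is full, which we have excluded.

Thus $v'$ is full. Since $v'\ne\zeta$, we have $\beta>0$. Since its corner is nonzero, $\tau>0$. Finally, $y^{\sigma+\beta}z^{r'-r}=T$ is standard. This proves the Claim and Proposition 3. ∎

### 4.3. Proof of Theorem C

Put $\bar A=A/\langle\deg z\rangle$. Let $\bar H$ be the Hilbert scheme of $k[x,y]$, graded by $\bar A$, with constant Hilbert function $1$. It is connected by [MS].

Given a family $\bar R$ of quotient algebras parametrised by $\bar H$, form the subalgebra
$$R=\bigoplus_{a\in A}\bar R_{\bar a}\,e^a$$
of the group algebra $\bar R[A]$. Each graded piece of $R$ is locally free of rank one. Over the base, $R$ is generated by $xe^{\deg x}$, $ye^{\deg y}$ and $e^{\deg z}$. Taking these as the images of $x,y,z$ defines a morphism
$$\iota:\bar H\to G\text{-Hilb}(\mathbb A^3).$$
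It suffices to show that every connected component $Z$ of $G\text{-Hilb}(\mathbb A^3)$ meets the image of $\iota$.

The component $Z$ contains a monomial ideal, by Gröbner degeneration, and it contains only finitely many. Choose one, $I$, that maximises the sum of the $z$-exponents of its standard monomials. Let $g$ be the generator given by Proposition 3, and put $s=s(g)$. By Lemma 2, the ideal $J_1=I_0+(g-s)$ lies in $Z$.

Suppose $s\ne1$. Choose a monomial order with $s>g$, and let $I'\in Z$ be the initial ideal of $J_1$. Let $m$ and $m'$ be the standard monomials of $I$ and $I'$ in a given degree. Both are nonzero modulo $J_1$, so the normal form of $m$ is a nonzero multiple of $m'$. In particular $m'\le m$.

The ideal $J_1$ is also homogeneous for the grading by $\mathbb Z^3/\mathbb Z\,v(g)$. Hence $m'=m\,(g/s)^j$ for an integer $j$, and $m'\le m$ forces $j\ge0$. For $m=s$ we have $j>0$, since $s\in I'$. As $z$ divides $g$ but not $s$, the sum of $z$-exponents is larger for $I'$ than for $I$. This contradicts the choice of $I$.

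So $s=1$. Then $g$ is coprime to every other minimal generator $g'$. Otherwise $\operatorname{lcm}(g,g')/g$ would be a proper divisor of $g'$, hence standard, and $g'$ would block $g$. Powers of $x$ and of $y$ occur among the minimal generators, so $g=z^C$, and $I_0$ is generated in $k[x,y]$.

Since $z^C\equiv1$ and $1,z,\dots,z^{C-1}$ are standard, $C$ is the order of $\deg z$. Therefore the standard monomials in $x$ and $y$ represent each element of $\bar A$ exactly once. So $I_0\cap k[x,y]$ is a point of $\bar H$.

Its image under $\iota$ is an ideal containing $I_0+(z^C-1)=J_1$. The two ideals have the same colength, so they are equal. Hence $Z$ meets $\iota(\bar H)$, and $G\text{-Hilb}(\mathbb A^3)$ is connected. ∎
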